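# A short proof of the optimal mechanism for two uniformly distributed goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thirumulanathan, Sundaresan and Narahari found the revenue-optimal way to sell two goods to an additive buyer whose values are uniform on an arbitrary rectangle. We give a short, self-contained proof of their full result: the eight structures, the phase diagram, and the equations for the parameters. A single inequality reduces every case to maximizing two functions of one variable. The proof uses no optimal transport, and it also shows that the optimal mechanism is unique.

## 1. Introduction

**Known results.** Let the buyer's values be uniform on $[c_1,c_1+b_1]\times[c_2,c_2+b_2]$. Manelli and Vincent [MV] solved $[0,1]^2$, Pavlov [P1] solved $[c,c+1]^2$, and Daskalakis, Deckelbaum and Tzamos [DDT] solved $[4,16]\times[4,7]$. Wang and Tang [WT], building on [P2], showed that four menu items suffice. The complete solution is due to Thirumulanathan, Sundaresan and Narahari [TSN, Theorems 3–8].

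To my knowledge, theirs is the only proof of the complete solution. It uses the transport duality of [DDT], three families of shuffling measures, explicit transport plans, Strassen's theorem, four stochastic dominance lemmas, and a case-by-case deformation of partitions. Other proofs cover only some of the deterministic cases:

- Giannakopoulos [G] treats $[c,c+1]^2$ for $c=0$ and $c\ge0.092$.
- Menicucci, Hurkens and Jeon [MHJ] cover case 4 below.
- Thirumulanathan [T] extends cases 3 and 4 to nondecreasing densities, using [DDT] and [MHJ].

**What is new.** Proposition 3 shows that once the participation constraint is given a natural Lagrange multiplier, the relaxed problem is solved by *separate posted prices*. This holds for every convex exclusion region of the right mass, optimal or not. It replaces all the dual constructions and dominance lemmas of [TSN]. Their deformation argument is replaced by one monotone scalar equation. We also prove uniqueness, whereas [TSN] verifies only optimality.

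**What is borrowed.** The mechanisms are those of [TSN]. Working with the buyer's utility and integrating by parts is standard [R, MV, DDT]. Comparing the utility with its values on the top and right edges comes from [P2, WT]. The division into two strips and a remainder follows [DDT], and testing a measure on upper rectangles appears in [TSN]. Mixing posted prices is the classical one-good argument [M]. All steps are proved below.

## 2. The theorem

A mechanism assigns to each value vector $z$ allocation probabilities $q(z)\in[0,1]^2$ and a payment. It must be incentive compatible and individually rational, and the seller maximizes the expected payment. Assume $c_i\ge0$ and $b_i>0$. (If $b_i=0$, good $i$ is sold at its known value and the one-good problem remains.) Throughout,
$$\{i,j\}=\{1,2\},\qquad h_i=c_i+b_i,\qquad r_i=(b_i-c_i)/2,\qquad y_+=\max(y,0).$$

The *menu* with parameters $p,a_1,m_1,a_2,m_2$ offers:

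- nothing, at price $0$;
- both goods, at price $\pi=c_1+c_2+p$;
- for each $i$, *lottery $i$*: good $j$ surely and good $i$ with probability $a_i$, at price $\pi-(1-a_i)(c_i+m_i)$.

Lottery $i$ is *present* if $a_i<1$. If $a_i=1$ it coincides with the bundle and is *absent*. *Pure bundling* means that both lotteries are absent and $p=p^*$, the positive root of $\frac32p^2+(c_1+c_2)p=b_1b_2$.

In the first case of the theorem the lotteries are functions of $p$. Put
$$g_i(m)=\frac{2c_ih_j}{3m+4c_i}\quad(g_i\equiv0\text{ if }c_i=0),\qquad e_i(m)=\frac{2b_j-c_j-g_i(m)}3 .$$
Let $m_i^0\ge0$ solve $g_i(m)=m$, and put $p_i=m_i^0+e_i(m_i^0)$. Define $m_i\ge m_i^0$ and $a_i$ by
$$
\begin{cases}
m_i=m_i^0,\quad a_i=1&\text{if }p\le p_i,\\
m_i+e_i(m_i)=p,\quad a_i=g_i(m_i)/m_i&\text{if }p>p_i.
\end{cases}\tag{1}
$$
These equations are at most quadratic, and their solutions are unique because $g_i$ is nonincreasing. Lottery $i$ is present exactly when $p>p_i$. Finally, put
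$$M(p)=\tfrac32p^2+(c_1+c_2)p-\Delta_1-\Delta_2,\qquad \Delta_i=(1-a_i)m_i\left(c_i+\tfrac32m_i\right).$$

**Theorem.** *The optimal mechanism is unique up to a null set of types. Up to exchanging the goods, it is the following menu.*

1. *Suppose $c_j(b_i+3c_i)\le2b_jh_i$ for $i=1,2$. Then $p$ is the smallest positive root of $M(p)=b_1b_2$, and the lotteries are given by (1). Lottery $i$ is present if and only if $M(p_i)<b_1b_2$. The $m_i$ of the present lotteries sum to at most $p$.*

2. *Suppose $c_1<b_1$ and $\dfrac{2b_2h_1}{b_1+3c_1}\le c_2\le\dfrac{2b_2b_1^2}{(b_1-c_1)^2}$. Then the equations*
$$c_1t+c_2s+\tfrac32st=b_1b_2,\qquad s^2(c_2+t)=2b_2r_1^2\tag{2}$$
*have a unique solution with $(2b_2-c_2)_+\le t<b_2$, and it satisfies $0<s\le r_1$. If $t<s$, only lottery 1 is present, with*
$$a_1=t/s,\qquad m_1=r_1,\qquad p=t+(1-a_1)r_1.\tag{3}$$
*If $t\ge s$, the menu is pure bundling.*

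3. *Suppose $c_1<b_1$ and $c_2\ge\dfrac{2b_2b_1^2}{(b_1-c_1)^2}$. Then good 2 is offered at price $c_2$ and the bundle at price $c_2+h_1/2$.*

4. *Suppose $c_1\ge b_1$ and $c_2\ge b_2$. Then the menu is pure bundling.*

The cases are exhaustive. Indeed, if $c_1/b_1\le c_2/b_2$, the inequality in case 1 for $i=1$ implies the one for $i=2$, and if it fails we are in case 2, 3 or 4.

The four possible sets of lotteries in case 1 give structures (a)–(d) of [TSN, Figure 1]. Menu (3) and case 3 give (e) and (f), and their mirror images give (g) and (h). The appendix matches the parameters.

## 3. A revenue bound

Put $x=z-c\in D=[0,b_1]\times[0,b_2]$. In any mechanism, the buyer's utility $u(x)$ is a supremum of affine functions with gradients in $[0,1]^2$. So $u$ is *feasible*: nonnegative, convex, and nondecreasing and 1-Lipschitz in each coordinate. Almost everywhere, $q=\nabla u$ and the payment is $(c+x)\cdot\nabla u-u$. Integrating by parts, $b_1b_2$ times the revenue equals
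$$R(u)=\int u\,d\mu-\int_Du\,d\nu .$$
Here $\mu$ has linear density $h_i$ on the edge $\{x_i=b_i\}$ of $D$. The measure $\nu$, defined on the whole quadrant, has area density $3$ and linear density $c_i$ on the axis $\{x_i=0\}$. Note that $\mu(D)-\nu(D)=-b_1b_2$.

Call $Z\subset[0,b_1)\times[0,b_2)$ *balanced* if it is compact, convex and downward closed in the quadrant, and $\nu(Z)=b_1b_2$. Fix such a set and put
$$\sigma=\mu-\nu|_{D\setminus Z},\qquad \psi_i(y)=\sigma\{x_i\ge y\}.$$
Then $\sigma$ vanishes on subsets of $Z$, and $\psi_i(0)=\sigma(D)=0$. For $0<y\le b_i$, direct computation gives
$$\psi_i(y)=2b_j(y-r_i)+\nu(Z\cap\{x_i\ge y\})=b_j(c_i+2y)-\nu(Z\cap\{x_i<y\}).\tag{4}$$
For $0\le m\le b_i$, define
$$\Phi_i(m)=\int(m-x_i)_+\,d\sigma=-\int_0^m\psi_i(y)\,dy .$$

Let $\xi_i$ be the largest zero of $\psi_i$ in $[0,b_i]$. By (4), $\xi_i\le(r_i)_+\le b_i/2$, and $\psi_i>0$ on $(\xi_i,b_i]$. The strips $A_i=\{x\in D:x_i<\xi_i\}$ satisfy $\sigma(A_i)=0$. We first show that they overlap only inside $Z$.

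**Lemma 1.** *If $\xi_1,\xi_2>0$, then $\xi=(\xi_1,\xi_2)\in Z$.*

*Proof.* Suppose not. Then $Z\subset A_1\cup A_2$, and $Z$ lies below a line through $\xi$ of some finite slope $-k<0$. Let $\lambda_0,\lambda_1,\lambda_2$ be the $\nu$-masses of the parts of $Z$ in $A_1\cap A_2$, $A_1\setminus A_2$ and $A_2\setminus A_1$. They sum to $b_1b_2$. Put $X_i=c_i+2\xi_i$. By (4), $\lambda_0+\lambda_i=b_jX_i$.

The first part lies in a rectangle and the other two lie in triangles, so
$$\lambda_0\le c_1\xi_2+c_2\xi_1+3\xi_1\xi_2\le\tfrac34X_1X_2,$$
$$\lambda_1\lambda_2\le k\xi_1\left(c_1+\tfrac32\xi_1\right)\cdot k^{-1}\xi_2\left(c_2+\tfrac32\xi_2\right)<\tfrac14b_1b_2X_1X_2 .$$
This gives the contradiction
$$b_1b_2X_1X_2=(\lambda_0+\lambda_1)(\lambda_0+\lambda_2)=b_1b_2\lambda_0+\lambda_1\lambda_2<b_1b_2X_1X_2.\qquad\square$$

**Lemma 2.** *Let $Q_v=[v_1,b_1]\times[v_2,b_2]$, where $\xi_i\le v_i<b_i$. Then $\sigma(Q_v)\ge0$, with equality exactly when $v=\xi$.*

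*Proof.* Let $E$ be the union of $Z$ and the two axes. By Lemma 1, $\xi\in E$. If $v\in E$, the box $[0,v_1)\times[0,v_2)$ is empty or lies in $Z$. Inclusion–exclusion then gives $\sigma(Q_v)=\psi_1(v_1)+\psi_2(v_2)$, and the claim follows.

If $v\notin E$, then $Q_v$ misses $E$, so
$$\frac{\sigma(Q_v)}{\operatorname{area}(Q_v)}=\rho(v):=\frac{h_1}{b_1-v_1}+\frac{h_2}{b_2-v_2}-3 .$$
Let $v'$ be the last point of $E$ on the segment from $\xi$ to $v$. The interior of $Q_{v'}$ misses $Z$, so $\rho(v')\operatorname{area}(Q_{v'})\ge\sigma(Q_{v'})\ge0$. Hence $\rho(v)>\rho(v')\ge0$. $\square$

**Proposition 3.** *For every balanced $Z$ and every feasible $u$,*
$$R(u)\le\int(x_1+x_2)\,d\sigma+\max\Phi_1+\max\Phi_2 .$$

*Proof.* Write $u=x_1+x_2+w+\text{const}$, with $w(b_1,b_2)=0$. Then $w$ is convex, nonincreasing and nonnegative. Since $u\ge0$ and $\sigma(D)=0$,
$$R(u)\le R(u)+\int_Zu\,d\nu=\int u\,d\sigma=\int(x_1+x_2)\,d\sigma+\int w\,d\sigma .$$
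By Lemma 1, the last integral is the sum of the integrals over $A_1$, $A_2$ and $W=Q_\xi$. Put $F_1(y)=w(y,b_2)$ and $F_2(y)=w(b_1,y)$.

*The strips.* On $A_i$ we have $w\ge F_i(x_i)$, with equality on the edge that carries the positive part of $\sigma$. Since $-F_i'$ is nonincreasing with values in $[0,1]$, there is a probability measure $\kappa_i$ on $[0,\xi_i]$ such that
$$F_i(y)=F_i(\xi_i)+\int(m-y)_+\,d\kappa_i(m)\qquad(0\le y\le\xi_i).$$
As $\sigma(A_i)=0$,
$$\int_{A_i}w\,d\sigma\le\int_{A_i}F_i(x_i)\,d\sigma=\int\Phi_i\,d\kappa_i\le\max\Phi_i .$$

*The remainder.* We have $w\ge H:=\max(F_1(x_1),F_2(x_2))$, with equality on the top and right edges. For $\tau>0$, the set $W\cap\{H\le\tau\}$ is a rectangle of the kind in Lemma 2. As $\sigma(W)=0$,
$$\int_Ww\,d\sigma\le\int_WH\,d\sigma=-\int_0^\infty\sigma(W\cap\{H\le\tau\})\,d\tau\le0.\qquad\square$$

The bound equals the maximum over $m_1,m_2$ of $\int\big((x_1-m_1)_++(x_2-m_2)_+\big)\,d\sigma$. In this sense separate prices solve the relaxed problem.

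Now take a menu in which $m_1+m_2\le p$ if both lotteries are present. Its utility is $U_+$, where
$$U(x)=x_1+x_2-p+\sum_i(1-a_i)(m_i-x_i)_+ .$$
Indeed, the buyer's utility has a maximum in place of the sum, and wherever both terms are positive, $U\le m_1+m_2-p\le0$.

**Corollary 4.** *Such a menu is optimal if there is a balanced $Z$ with $U\le0$ on $Z$, $U\ge0$ on $D\setminus Z$, and*
$$\max\Phi_i=(1-a_i)\Phi_i(m_i)\qquad(i=1,2).\tag{5}$$
*For an absent lottery, (5) means $\Phi_i\le0$.*

*Proof.* We have $R(U_+)=\int U\,d\sigma=\int(x_1+x_2)\,d\sigma+\sum_i(1-a_i)\Phi_i(m_i)$. This is the bound in Proposition 3. $\square$

## 4. The menus are optimal

By (4), $\Phi_i\le0$ holds automatically when $c_i\ge b_i$. Let $Z^*=\{x\ge0:x_1+x_2\le p^*\}$. It has mass $b_1b_2$. Since $c_jp^*<b_1b_2$, we have $p^*<b_i$ whenever $c_j\ge b_j$.

### Case 4

The set $Z^*$ is balanced and $\Phi_1,\Phi_2\le0$, so Corollary 4 applies.

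### Cases 2 and 3

Here $r_1>0$ and $c_2\ge b_2$, so only $\Phi_1$ needs checking. For $0\le t\le b_2$, put
$$s(t)=\frac{b_1b_2-c_1t}{c_2+\frac32t}>0,\qquad J(t)=s(t)^2(c_2+t).$$
The triangle with vertices $(0,0)$, $(s(t),0)$, $(0,t)$ has $\nu$-mass $b_1b_2$ and moment $\int x_1\,d\nu=J(t)/2$. For $t=0$ it is a segment. The function $J$ is strictly decreasing, and
$$J(b_2)<\frac{4b_2^2r_1^2}{c_2+b_2}\le2b_2r_1^2 .$$
The two thresholds in the theorem come from the equivalences
$$J(0)\ge2b_2r_1^2\iff c_2\le\frac{2b_2b_1^2}{(b_1-c_1)^2},$$
$$J(2b_2-c_2)\ge2b_2r_1^2\iff s(2b_2-c_2)\ge r_1\iff c_2\ge\frac{2b_2h_1}{b_1+3c_1}\qquad(\text{for }c_2\le2b_2).$$

So in case 2 there is a unique $t\in[(2b_2-c_2)_+,b_2)$ with $J(t)=2b_2r_1^2$, which is (2). In case 3, where $c_2\ge2b_2$, take $t=0$. In both cases $J(t)\le2b_2r_1^2$ and $c_2+t\ge2b_2$, so $s=s(t)\le r_1$. The corresponding triangle $Z$ is balanced.

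The vertical sections of $Z$ shrink as $x_1$ grows, so $\psi_1$ is convex on $(0,b_1]$ by (4). It vanishes at $r_1$ and is positive afterwards. Its signs are therefore $+,-,+$ in that order, with some phases possibly missing. Hence
$$\max\Phi_1=\max\{0,\Phi_1(r_1)\},\qquad \Phi_1(r_1)=b_2r_1^2-J(t)/2\ge0 .$$

Suppose $t<s$ and take the menu (3), which for $t=0$ is the menu of case 3. For $x_1\le r_1$ we have $U=x_2+a_1(x_1-s)$. Since $U$ is nondecreasing, it has the required signs. Condition (5) holds because $\Phi_1(r_1)=0$ in case 2 and $a_1=0$ in case 3.

Suppose $t\ge s$. Then we are in case 2, and $\Phi_1\le0$. The triangles $Z$ and $Z^*$ have equal mass, so $s\le p^*\le t<b_2$, and $Z^*$ is balanced. The set $Z^*\setminus Z$ lies to the right of $Z\setminus Z^*$ and has the same mass. By (4), replacing $Z$ by $Z^*$ can only increase $\psi_1$. So $\Phi_1\le0$ for $Z^*$ too, and pure bundling is optimal.

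### Case 1

The hypothesis says that
$$e_i(r_i)=\frac{2b_jh_i-c_j(b_i+3c_i)}{3b_i+5c_i}\ge0 .$$
It implies $c_j\le2b_j$, so $p_i\ge0$ and $M(0)=0$. For every $p$ we have $a_im_i=g_i(m_i)<h_j/2$. Therefore
$$e_i(m_i)>r_j,\qquad 0<c_j+3e_i(m_i)\le2b_j,\qquad e_i(m_i)\ge0\ \text{ if }m_i\ge r_i.\tag{6}$$

We state the next facts for good 1; they hold symmetrically for good 2. Put $e=e_1(m_1)$ and $\ell(y)=e+a_1(m_1-y)$. When lottery 1 is present, it gives zero utility on the line $x_2=\ell(x_1)$. The definitions give
$$c_2+3\ell(y)=2b_2+a_1(2m_1-3y),\qquad c_1\ell(0)=c_1b_2-\tfrac12a_1m_1^2,\qquad \ell(0)<b_2 .$$
Integrating,
$$c_1\ell(0)+\int_0^y(c_2+3\ell)=b_2(c_1+2y)-\tfrac12a_1(m_1-y)(m_1-3y).\tag{7}$$

For $p\ge p_1$ we have $p=m_1+e$, and expanding the definition of $M$ gives
$$M(p)+\Delta_2=c_1\ell(0)+\int_0^{m_1}(c_2+3\ell)+e\left(c_2+\tfrac32e\right).$$
So by (7),
$$M(p)-b_1b_2=2b_2(m_1-r_1)+e\left(c_2+\tfrac32e\right)-\Delta_2\qquad(p\ge p_1).$$
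Together with (6), this has two consequences for $p\ge p_1$.

- **(A)** If $m_1>p$, then $M(p)<b_1b_2$. Indeed, $e<0$ forces $m_1<r_1$, and $c_2+\frac32e>0$.
- **(B)** If $m_1>r_1$, and lottery 2 is absent or $m_1+m_2\le p$, then $M(p)>b_1b_2$. Indeed, $e\ge0$ and $\Delta_2\le e(c_2+\frac32e)$.

**The root.** Let $\hat p$ be the least $p\ge\max(p_1,p_2)$ with $m_1+m_2\ge p$. It exists because $p-m_i=e_i(m_i)$ is bounded. We can write
$$\Delta_i=\tfrac32m_i^2+c_im_i+c_ig_i(m_i)-c_ih_j .$$
So $\Delta_i$ is continuous in $p$. For $p>p_i$ we have $\Delta_i'\le c_i+3m_i$, because $g_i'\le0$ and $0<m_i'\le1$. According as no lottery, only lottery $i$, or both lotteries are present, $M'$ is at least
$$3p+c_1+c_2,\qquad c_j+3e_i(m_i),\qquad\text{or}\qquad3(p-m_1-m_2).\tag{8}$$
Thus $M$ is strictly increasing on $[0,\hat p]$.

Say $p_1\le p_2$. At $\hat p$ we have $m_1\ge\hat p-m_2=e_2(m_2)>r_1$. Also, either $\hat p=p_2$ or $m_1+m_2=\hat p$. So $M(\hat p)>b_1b_2$ by (B).

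Hence $M(p)=b_1b_2$ has exactly one root $p$ in $(0,\hat p)$, and $p>p_i$ if and only if $M(p_i)<b_1b_2$. Fix this root. The $m_i$ of the present lotteries sum to at most $p$: by (A) if there is one, and by $p<\hat p$ if there are two.

**The balanced set.** Let $Z=\{x\ge0:U(x)\le0\}$. This is the triangle $\{x\ge0:x_1+x_2\le p\}$ with one corner cut off for each present lottery. The corner for lottery 1 has base $(1-a_1)m_1$ on the vertical axis and apex $(m_1,p-m_1)$, so its mass is $\Delta_1$. The corners are disjoint, so $\nu(Z)=M(p)=b_1b_2$.

The set $Z$ lies below the line $\ell$. This is also true when lottery 1 is absent, since then $\ell(y)=p_1-y$ and $p\le p_1$. So $x_2\le\ell(0)<b_2$ on $Z$, and symmetrically $x_1<b_1$. Hence $Z$ is balanced.

**Condition (5).** Since $Z$ lies below $\ell$, the $x_1$-marginal of $\nu|_Z$ has:

- an atom of at most $c_1\ell(0)$ at $0$;
- density at most $c_2+3\ell(y)$ for $0<y\le m_1$;
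- density at most $c_2+3e\le2b_2$ for $y>m_1$.

The density bounds are positive by (6), so they also hold where the section of $Z$ is empty. By (4) and (7), $\psi_1(y)\ge\frac12a_1(m_1-y)(m_1-3y)$ for $0<y\le m_1$, and $\psi_1(y)\ge0$ for $y\ge m_1$. Integrating,
$$\Phi_1(y)\le-\tfrac12a_1y(m_1-y)^2\quad(y\le m_1),\qquad \Phi_1(y)\le0\quad(y\ge m_1).$$
If lottery 1 is present, $\ell$ is the upper boundary of $Z$ over $[0,m_1]$. The first bound is then an equality, so $\Phi_1(m_1)=0$. Thus (5) holds for $i=1$, and symmetrically for $i=2$. Corollary 4 completes the proof of optimality. $\square$

## 5. Uniqueness

Let $Z$ be the balanced set found above, and let $u$ be any optimal utility. Every inequality in the proof of Proposition 3 is then an equality. This gives three facts.

- $u=0$ on $Z$, since $Z$ is the support of $\nu|_Z$.
- $w=H$ on $W\setminus Z$, and $H=0$ on $W$ by the strict inequality in Lemma 2. So $\nabla u=(1,1)$ almost everywhere on $W\setminus Z$.
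- $w=F_i(x_i)$ on $A_i\setminus Z$, and $\kappa_i$ is concentrated on the maximizers of $\Phi_i$.

These facts determine $u$ on $A_1$. We may assume $\xi_1>0$. Let $[0,s]$ be the projection of $Z$ to the $x_1$-axis. Then $s>0$, since $\nu(Z\cap A_1)>c_1b_2$ by (4). On each vertical line with $x_1<\min(s,\xi_1)$, the function $u$ is zero in $Z$ and has slope 1 above it, so it is determined.

If $s<\xi_1$, then $\psi_1<0$ on $[s,\xi_1)$ by (4). That interval contains no maximizer of $\Phi_1$, so it has no $\kappa_1$-mass. Hence $F_1$ continues linearly from $s$ to $\xi_1$ with slope $F_1'(s-)$, which determines $u$ on the rest of $A_1$.

The same argument applies to $A_2$. So $\nabla u$ is determined almost everywhere, and $u(0)=0$. This proves the theorem. $\square$

## Appendix. Agreement with the statement in [TSN]

This translation is not used in the proof. Cases 3 and 4 are their Theorems 5, 7 and 8. With $p_{a_1}=t$ and $a_1=t/s$, case 2 is their Theorems 4 and 6.

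Their Theorem 3 states case 1 as a decision tree. Its formulas divide by $c_i$, so take $c_1,c_2>0$. Their unknowns are
$$p_{a_i}=\tfrac13\big(2b_j-c_j+2g_i(m_i)\big),$$
and their critical points are $P=c+(m_1,e_1(m_1))$ and $Q=c+(e_2(m_2),m_2)$. Their search interval for $p_{a_i}$ corresponds to $m_i^0\le m_i\le n_i$, where
$$n_j=\frac{2\big(2b_jh_i-c_j(b_i+3c_i)\big)}{3(2b_i+3c_i)}\ge0,\qquad n_j=e_i(n_i)\ge e_i(0)=r_j .$$
In these intervals they look, in order, for:

- (a) $p'\ge\max(p_1,p_2)$ with $M(p')=b_1b_2$. This is their system $P_1+P_2=Q_1+Q_2$, $\bar\mu(W)=0$.
- (b) $p'\ge p_1$ with $M(p')+\Delta_2(p')=b_1b_2$. This is their cubic.
- (c) The mirror image of (b).

If all three tests fail, they choose pure bundling. (We use the unexpanded form of $\bar\mu(W)=0$ in their Section 5.1. In the arXiv text, the last product of the expanded form has $4c_{-i}$ where substitution gives $8c_{-i}$.)

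This procedure returns our root $p$. By (B), $m_i\le r_i\le n_i$ whenever $p\ge p_i$. So $p$ passes (a) if $p\ge\max(p_1,p_2)$, passes (b) if $p_1\le p<p_2$, and passes (c) if $p_2\le p<p_1$. If all tests fail, then $p<\min(p_1,p_2)$, which is pure bundling.

Conversely, suppose $p'$ passes (a). Then $p'\le n_1+n_2$. Since $e_i'(m_i)=g_i(m_i)/(3m_i+4c_i)\le\frac13$, the function $p-m_1-m_2$ strictly decreases beyond $\max(p_1,p_2)$. It vanishes at $n_1+n_2$. Hence $\hat p=n_1+n_2$ and $p'=p$.

Finally, suppose (a) fails and $p'$ passes (b). The function $M+\Delta_2$ is strictly increasing, by the first two bounds in (8). So $M(p_1)\le b_1b_2$, whence $p_1\le p<p_2$ and $p'=p$. Test (c) is symmetric.
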